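# Orbit full groups of arbitrary Polish groups: two generators and amenability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carderi and Le Maître proved that the orbit full group of a free ergodic action of a non-discrete unimodular locally compact group is topologically generated by a generic pair. They asked whether this holds for all non-discrete Polish groups. We prove that it does, without ergodicity, and that one generator may be prescribed subject only to the obvious obstruction. We deduce the topological rank of every orbit full group. We also show that an orbit full group is amenable if and only if it is extremely amenable, if and only if it contains a dense hyperfinite full group. This answers their question on Bernoulli shifts of closed permutation groups.

## 1. Introduction

Let a Polish group $G$ act in a Borel, measure-preserving way on a standard atomless probability space $(X,\mu)$. The *orbit full group*
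$$\mathbb G=[\mathcal R_G]=\{T\in\operatorname{Aut}(X,\mu): Tx\in Gx\text{ a.e.}\}$$
is Polish for the topology of convergence in measure [CL16]. Its *topological rank* $\operatorname{rk}\mathbb G$ is the least number of elements generating a dense subgroup. Below, a *relation* always means a countable measure-preserving Borel equivalence relation. An *invariant set* is a set preserved, up to null sets, by every element of $\mathbb G$.

### Previous results

- A generic pair in $\operatorname{Aut}(X,\mu)$ generates a dense subgroup (Prasad [Pr]) and acts freely (Törnquist [Tö]).
- For an ergodic relation $R$, Le Maître proved $\operatorname{rk}[R]=\lfloor\operatorname{cost}R\rfloor+1$ [LM14]. He computed the rank for all relations in [LM16]. The group $[R]$ is amenable, or extremely amenable, exactly when $R$ is hyperfinite [GP, LM16].
- Let $G$ be **locally compact, unimodular** and non-discrete, acting **freely and ergodically**. Carderi and Le Maître showed that a generic pair generates a dense free subgroup of $\mathbb G$ acting freely, and that $\mathbb G$ is extremely amenable if and only if $G$ is amenable [CL18, Theorems 3.1 and 5.1].
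- Le Maître and Slutsky [LS] treat non-free and non-ergodic actions of **amenable locally compact** groups, in the wider setting of $\mathrm L^1$ full groups. For these actions their results give whirly, hence extreme, amenability of $\mathbb G$, and generic $2$-generation when the orbits are uncountable.

The last two works rely on cross-sections, which are a tool for locally compact groups. Two questions are left open in [CL18]. Does the generation theorem hold for non-discrete Polish groups (Introduction)? For which closed $G\le S_\infty$ is the orbit full group of the Bernoulli shift extremely amenable (Remark 2.5)? I know of no earlier answer to either.

### New results

Call $\mathbb G$ **diffuse** if there is no non-null invariant set on which it restricts to the full group of a relation. This holds for every essentially free action of a non-discrete Polish group, and for every action of a locally compact Polish group with uncountable orbits (§2.1).

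**Theorem A.** *Let $\mathbb G$ be a diffuse orbit full group of an arbitrary Polish group.*

1. *There is an aperiodic relation $R$ of cost one such that $[R]$ is a dense subgroup of $\mathbb G$.*
2. *For $T\in\mathbb G$, the set $\{U:\overline{\langle T,U\rangle}=\mathbb G\}$ is empty if $T$ is the identity on some non-null invariant set. Otherwise it is a dense $G_\delta$.*
3. *Aperiodic elements are dense in $\mathbb G$. For every aperiodic $T$, there is a dense $G_\delta$ set of $U$ such that $(T,U)$ generates a dense subgroup and defines an essentially free action of $\mathbb F_2$. Such pairs form a dense $G_\delta$ in $\mathbb G^2$.*

Part 3 answers the first question. Part 2 strengthens the conclusion of [CL18] even under its hypotheses: in the ergodic case, *every* $T\neq1$ belongs to a topologically generating pair, and any countable set of non-identity elements has a common partner.

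In general, $X=X_c\sqcup X_d$ and $\mathbb G=[R_c]\times\mathbb G_d$, where $R_c$ is a relation on $X_c$ and $\mathbb G_d$ is diffuse. Together with [LM16], the following gives the rank of every orbit full group.

**Corollary B.** *If $\mu(X_d)>0$, then $\operatorname{rk}\mathbb G=\max(2,\operatorname{rk}[R_c])$.*

For $H\le\mathbb G$, write $[H]$ for the full group generated by $H$.

**Theorem C.** *For every orbit full group $\mathbb G$, the following are equivalent.*

1. *$\mathbb G$ is extremely amenable.*
2. *$\mathbb G$ is amenable.*
3. *Some subgroup $H\le\mathbb G$, amenable in the induced topology, has $[H]$ dense in $\mathbb G$.*
4. *There is a hyperfinite relation $R$ such that $[R]$ is a dense subgroup of $\mathbb G$.*

The last theorem uses Becker's *suitable* actions, recalled in §7. All actions of locally compact Polish groups are suitable [Be].

**Theorem D.** *Let $G$ be a Polish group.*

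1. *If $G$ is amenable and the action is suitable, then $[\mathcal R_G]$ is extremely amenable.*
2. *If the action is essentially free and $[\mathcal R_G]$ is amenable, then $G$ is amenable.*
3. *For closed $G\le S_\infty$, the orbit full group of the Bernoulli shift on $[0,1]^{\mathbb N}$ is extremely amenable if and only if $G$ is amenable.*
4. *Suitability cannot be dropped from 1: the amenable group $S_\infty$ has an essentially free action whose orbit full group is not amenable.*

Our substitute for cross-sections is Proposition 3.4. After a small perturbation, finitely many elements of a diffuse group take the form $S\times\mathrm{id}$ in a decomposition $X=Y\times\{1,\dots,2^n\}$, and all permutations of the second coordinate are close to the identity.

## 2. Preliminaries

We ignore null sets. The uniform metric is $d_u(S,T)=\mu\{x:Sx\ne Tx\}$.

### 2.1. The topology

Fix a compatible right-invariant metric on $G$ bounded by $1$, and let $|g|$ be the distance from $g$ to the identity. Put
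$$d(x,y)=\inf\{|g|:gx=y\},$$
with $d(x,y)=1$ for points in different orbits. This is a universally measurable metric on $X$. Set
$$D(S,T)=\int_X d(Sx,Tx)\,d\mu(x),\qquad \|S\|=D(S,1).$$
Then $D\le d_u$, and by [CL16] and [LS, §2.1]:

**(M)** $D$ induces a Polish group topology on $\mathbb G$ which refines the weak topology.

This is the topology of convergence in measure. Indeed, by measurable selection, $\|S\|$ is the infimum of $\int|f|\,d\mu$ over measurable $f:X\to G$ with $f(x)x=Sx$.

Sections 3–6 use only that $\mathbb G$ is a full group satisfying (M) for some universally measurable metric $d\le1$. This property passes to restrictions to non-null invariant sets. It also holds for the full group of a relation, with $d$ the discrete metric. By (M), a set invariant under a dense subgroup of $\mathbb G$ is invariant.

By exhaustion, there is a largest invariant set $X_c$ on which $\mathbb G$ restricts to the full group of a relation $R_c$. This gives the topological product $\mathbb G=[R_c]\times\mathbb G_d$. By the open mapping theorem, the topology on $[R_c]$ is the uniform one.

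We check the two examples of diffuse groups. Suppose $\mathbb G$ restricts to $[R]$ on a non-null invariant set $A$.

- If the action is essentially free, distinct elements of $G$ restrict to elements at uniform distance $\mu(A)$. Since $[R]$ is uniformly separable, $G$ is countable, hence discrete.
- If $G$ is locally compact, Fubini's theorem shows that for a.e. $x\in A$ we have $gx\in[x]_R$ for Haar-a.e. $g$. The stabilizer of $x$ then has positive Haar measure, so it is open and $Gx$ is countable.

### 2.2. Standard facts

Let $\mathbb G_A$ be the closed subgroup of elements supported in $A$. For $S\in\mathbb G$, let $S_A\in\mathbb G_A$ be the first return map to $A$, extended by the identity. Then $d_u(S,S_A)\le2\mu(X\setminus A)$.

A *partial map* of $\mathbb G$ is an injection given on countably many pieces by elements of $\mathbb G$. If its domain and range are disjoint, it defines an involution in $\mathbb G$. If both lie in $A$, it extends to an element of $\mathbb G_A$: almost every maximal chain is finite, periodic or bi-infinite, and one closes up the finite chains.

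**(F1) Rokhlin's lemma.** Every $S$ is a uniform limit of finite-order elements of its own full group. In particular, involutions generate a uniformly dense subgroup of any full group. If $S$ is aperiodic on its support, then for every $p$ there is $S'$ in its full group with $S'^p=1$ and $d_u(S,S')\le2/p$.

**(F2) Dye's lemmas** (see [LM16, §2]). Let $R$ be an aperiodic relation, and let $E(A)$ be the conditional expectation of $1_A$ on the $R$-invariant sets.

- If $E(A)\le E(B)$, a partial map of $[R]$ sends $A$ into $B$.
- Every invariant function between $0$ and $E(A)$ equals $E(A')$ for some $A'\subset A$.
- $[R]$ contains an aperiodic element.

**(F3) Conjugacy lemma.** If $T,T'\in\mathbb G$ are aperiodic, then $T$ is a uniform limit of $\mathbb G$-conjugates of $T'$.

To see this, work in the relation generated by $T$ and $T'$. Take Rokhlin towers of height $n$ and measure $>1-\varepsilon$ for both. Shrink the two bases so that their conditional measures equal the minimum of the original two. Match the bases by (F2), extend along the towers, and then extend to $X$. The error is at most $2\varepsilon+1/n$.

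**(F4) Cost one** [LM16, Theorem 1.7]. If $R$ is aperiodic of cost one, the pairs generating a uniformly dense subgroup of $[R]$ are uniformly dense in
$$\{U\in[R]:U\text{ aperiodic}\}\times[R].$$
The restriction of such an $R$ to a set meeting almost every class is again aperiodic of cost one for the normalized measure, by Gaboriau's induction formula [Ga].

## 3. Splitting a diffuse group

In §§3–5, $\mathbb G$ is diffuse, except in the proof of Corollary B.

**Lemma 3.1.** *For every non-null $A$ and $\varepsilon>0$, there is an involution $\sigma\in\mathbb G$ with support exactly $A$ and $\|\sigma\|\le\varepsilon$.*

*Proof.* By exhaustion, it suffices to find, for each non-null $A$, a non-trivial involution $\sigma\in\mathbb G_A$ with $d(x,\sigma x)\le\varepsilon$ a.e. Suppose there is none.

Then every $S\in\mathbb G_A$ satisfies $d(x,Sx)>\varepsilon$ a.e. on its support. Otherwise there is a non-null set $C$, disjoint from $SC$, on which $d(x,Sx)\le\varepsilon$, and $S|_C$ defines such an involution. Hence $D\ge\varepsilon d_u$ on $\mathbb G_A$, so $\mathbb G_A$ is uniformly separable.

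Choose a countable dense subgroup $\Gamma\le\mathbb G$ containing a uniformly dense subset of $\mathbb G_A$, and let $R$ be its orbit relation. Then $\mathbb G_A\le[R]$. So every partial map of $\mathbb G$ with domain and range in $A$ has its graph in $R$. Apply this to the restrictions of $\gamma'S\gamma$, for $\gamma,\gamma'\in\Gamma$ and $S\in\mathbb G$. It follows that $\mathbb G$ restricts to $[R|_{\Gamma A}]$ on the invariant set $\Gamma A$, contradicting diffuseness. ∎

**Lemma 3.2.** *Let $\sigma,\tau$ be involutions with the same support $A$, and let $\delta>0$. There is $C\subset A$ with $C\cap\sigma C=C\cap\tau C=\varnothing$ and $\mu(C)>\mu(A)/2-\delta$.*

*Proof.* Join each $x\in A$ to $\sigma x$ and $\tau x$. Each component of this graph is an edge, an even cycle or a bi-infinite path. By the marker lemma, there is $M\subset A$ of measure $<\delta$ meeting almost every infinite $\sigma\tau$-orbit. By recurrence, it meets these orbits infinitely often in both directions.

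After deleting $M$, all components are finite and bipartite. In each, choose a largest colour class, breaking ties by a Borel linear order. The union $C$ of these classes is independent, and $\mu(C)\ge\mu(A\setminus M)/2$. ∎

**Lemma 3.3.** *Let $A$ be non-null, $S_1,\dots,S_r\in\mathbb G_A$ and $\varepsilon>0$. There are an involution $\sigma\in\mathbb G_A$ with $\|\sigma\|<\varepsilon$, a partition $A=B\sqcup\sigma B$, and elements $S_i'\in\mathbb G_A$ which preserve $B$, commute with $\sigma$ and satisfy $D(S_i,S_i')<\varepsilon$.*

*Proof.* Put $\delta=\varepsilon/8$. By Lemma 3.1 and continuity of conjugation, there is an involution $\sigma$ with support $A$ such that $\|\sigma\|<\delta$ and $\|S_i\sigma S_i^{-1}\|<\delta$ for all $i$. Choose any $B$ with $A=B\sqcup\sigma B$.

Fix $S=S_i$ and put $\tau=S\sigma S^{-1}$, so that $A=SB\sqcup\tau SB$. Take $C$ from Lemma 3.2. For $c\in C$, let $p(c)$ be the point of $\{c,\tau c\}$ in $SB$, and let $q(c)$ be the point of $\{c,\sigma c\}$ in $B$. Both $p$ and $q$ are injective, so they are partial maps of $\mathbb G$.

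Thus $S^{-1}p(c)\mapsto q(c)$ is a partial map with domain and range in $B$. Its domain has measure $>\mu(B)-\delta$. Extend it to $\hat S\in\mathbb G_B$. Since $d(p(c),q(c))\le d(c,\tau c)+d(c,\sigma c)$, we get
$$\int_B d(Sx,\hat Sx)\,d\mu\le\|\tau\|+\|\sigma\|+\delta<3\delta .$$

The element $S'=\hat S\cdot\sigma\hat S\sigma$ preserves $B$ and commutes with $\sigma$. On the other half of $A$,
$$\int_{\sigma B}d(Sx,S'x)\,d\mu=\int_Bd(\tau Sx,\sigma\hat Sx)\,d\mu<\|\tau\|+3\delta+\|\sigma\|<5\delta .$$
Hence $D(S,S')<8\delta$. ∎

A *splitting of depth $n$* is a pair $(K,Y)$, where $K\le\mathbb G$ is isomorphic to $(\mathbb Z/2)^n$ and the sets $kY$, $k\in K$, partition $X$. Let $Z(K,Y)$ be the closed subgroup of elements commuting with $K$ and preserving $Y$. These elements preserve each $kY$. Restriction to $Y$ is a topological isomorphism $Z(K,Y)\to\mathbb G_Y$, with inverse
$$S\longmapsto\prod_{k\in K}kSk^{-1}.$$

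A *refinement* of $(K,Y)$ is a splitting $(K',Y')$ with $K'=\langle K,\sigma\rangle$, where $\sigma\in Z(K,Y)$ is an involution and $Y=Y'\sqcup\sigma Y'$. Then $Z(K',Y')\le Z(K,Y)$.

**Proposition 3.4.** *Let $\varepsilon>0$.*

*(a) Given $S_1,\dots,S_r\in Z(K,Y)$, there is a refinement $(K',Y')$ whose new involution has norm $<\varepsilon$, such that each $S_i$ is within $\varepsilon$ of $Z(K',Y')$.*

*(b) Given $S_1,\dots,S_r\in\mathbb G$ and $n\ge1$, there is a splitting $(K,Y)$ of depth $n$ such that $\|k\|<\varepsilon$ for all $k\in K$ and each $S_i$ is within $\varepsilon$ of $Z(K,Y)$.*

*Proof.* For (a), apply Lemma 3.3 in $\mathbb G_Y$ with a sufficiently small error, and transport the result to $Z(K,Y)$. For (b), start from $(\{1\},X)$ and apply (a) $n$ times with error $\varepsilon/n$. ∎

## 4. A dense full group of cost one

**Lemma 4.1.** *Let $F$ be a relation with finite classes such that $[F]\le\mathbb G$, and let $A$ be a transversal for $F$. Then $[F]$ and $\mathbb G_A$ generate a uniformly dense subgroup of $\mathbb G$.*

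*Proof.* By (F1), it suffices to approximate an involution $\tau\in\mathbb G$. Let $s:X\to A$ select the representative of each class. The restriction of $\tau$ to $\{x:s(x)=s(\tau x)\}$ lies in $[F]$.

Choose a countable partition $(P_i)$ of $X$ with $s$ injective on each piece, and a countable algebra $(Q_l)$ of Borel sets separating points. The set $\{x:s(x)\ne s(\tau x)\}$ is covered by the sets
$$C=P_i\cap s^{-1}(Q_l)\cap\tau\big(P_j\setminus s^{-1}(Q_l)\big),$$
and $s$ is injective on each $C\cup\tau C$. So this set has a countable partition into $\tau$-invariant sets $L$ on which $s$ is injective.

For such an $L$, exchanging $x$ and $s(x)$ for $x\in L$ defines an element of $[F]$ that conjugates $\tau_L$ into $\mathbb G_A$. Finite products of these pieces of $\tau$ converge uniformly to $\tau$. ∎

**Proof of Theorem A(1).** The iteration follows the pattern of the stability theorems of McDuff and Jones–Schmidt [JS]. Fix a complete compatible metric on $\mathbb G$ and a basis $(O_n)_{n\ge0}$ of non-empty open sets.

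We construct successive refinements $(K_n,Y_n)$, starting from $(\{1\},X)$. Write $Z_n=Z(K_n,Y_n)$. We also construct increasing finite index sets $J_n$ and non-empty relatively open sets $W_{j,n}\subset Z_n$, $j\in J_n$, such that:

(i) for every choice of $\gamma_j\in W_{j,n}$, the full group generated by $K_n$ and the $\gamma_j$ meets $O_n$;

(ii) for $j\in J_n$, the set $W_{j,n+1}$ has diameter at most $2^{-n}$ and its closure lies in $W_{j,n}$.

Suppose $(K_n,Y_n)$ and the sets with old indices have been chosen. By Lemma 4.1, $O_n$ contains a word in elements of $[K_n]$ and restrictions to $Y_n$ of finitely many elements of $Z_n$. Give these elements new indices. By continuity, small enough neighbourhoods of them in $Z_n$ satisfy (i). By Proposition 3.4(a), there is a refinement for which $Z_{n+1}$ meets every $W_{j,n}$. Shrinking these intersections gives (ii).

By completeness, for each $j$ the sets $W_{j,n}$ have a common point $\gamma_j$, which lies in $\bigcap_nZ_n$. Let $R$ be the relation generated by $K=\bigcup_n K_n$ and all the $\gamma_j$. By (i), $[R]$ is dense in $\mathbb G$. Since $K$ is infinite and acts freely, $R$ is aperiodic.

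Let $\sigma_n$ be the involution added at depth $n\ge1$. The partial maps $\sigma_n|_{Y_n}$ generate the orbit relation of $K$, and their total cost is $\sum_{n\ge1}2^{-n}=1$. Number the indices $j$ by positive integers, and fix $m$. Since $\gamma_j$ commutes with $K$, adding the maps $\gamma_j|_{Y_{m+j}}$ generates $R$. This adds cost at most $2^{-m}$. Hence $R$ has cost one. ∎

## 5. Generators

The function $\operatorname{fix}(S)=\mu\{x:Sx=x\}$ is upper semicontinuous on $\mathbb G$. Indeed, it is the infimum of $\sum_{P\in\mathcal P}\mu(P\cap SP)$ over finite partitions $\mathcal P$.

**Lemma 5.1.** *The tuples defining an essentially free action of $\mathbb F_r$ form a dense $G_\delta$ in $\mathbb G^r$. In particular, aperiodic elements are dense.*

*Proof.* It suffices to show, for each non-trivial $w\in\mathbb F_r$, that the tuples on which $\operatorname{fix}\circ\, w$ vanishes are dense. Free groups are residually finite $2$-groups. Using the regular action of a suitable quotient, choose permutations $\pi_1,\dots,\pi_r$ of a set of size $2^n$ such that $w(\pi_1,\dots,\pi_r)$ has no fixed point.

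Given $S_1,\dots,S_r$ and $\varepsilon>0$, take a splitting $(K,Y)$ of depth $n$ and approximations $S_i'\in Z(K,Y)$ from Proposition 3.4(b). Regard the $\pi_i$ as permutations of $K$. The formula $P_\pi(ky)=\pi(k)y$, for $y\in Y$, defines a homomorphism $\operatorname{Sym}(K)\to\mathbb G$ whose image commutes with $Z(K,Y)$. Moreover $\|P_\pi\|\le\sum_k\|k\|\le2^n\varepsilon$.

So $S_i'P_{\pi_i}\to S_i$ as $\varepsilon\to0$. Finally,
$$w(S_1'P_{\pi_1},\dots,S_r'P_{\pi_r})=w(S_1',\dots,S_r')\,P_{w(\pi_1,\dots,\pi_r)}$$
moves every set $kY$ off itself. ∎

Fix a relation $R$ as in Theorem A(1). By density, $R$ and $\mathbb G$ have the same invariant sets. Hence all of $\mathbb G$ preserves the conditional measure $E$ of (F2).

**Lemma 5.2.** *The aperiodic elements of $[R]$ are dense in $\mathbb G$.*

*Proof.* Fix $n$. By Lemma 5.1 and semicontinuity, the elements $U\in[R]$ with $\operatorname{fix}(U^{n!})<1/n$ are dense in $\mathbb G$. For such a $U$, a transversal $C$ of its finite orbits has measure at most $2/n$. Choose $W\in[R]$ supported in $C$ and aperiodic on $C$.

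The first return map of $UW$ to $C$ is $W$, and $UW=U$ on the infinite $U$-orbits. So $UW$ is aperiodic, and $d_u(U,UW)\le2/n$. ∎

The next proof combines two generators into one by giving them disjoint supports and coprime orders, a device used in [LM14].

**Proposition 5.3.** *Suppose $T\in\mathbb G$ is not the identity on any non-null invariant set. Let $U_0\in[R]$ be aperiodic, $S\in[R]$ and $0<\delta<1$. There is $U\in\mathbb G$ with $d_u(U,U_0)<9\delta$ such that $\langle T,U\rangle$ contains an element at uniform distance $<5\delta$ from $S$.*

*Proof.* **Step 1: a small set displaced by $T$.** Take $B_0$ maximal, up to null sets, with $B_0\cap TB_0=\varnothing$. Then $\operatorname{supp}T\subset T^{-1}B_0\cup B_0\cup TB_0$, so $E(B_0)>0$ a.e. By (F2), choose $B\subset B_0$ with $E(B)=\delta E(B_0)$. Thus
$$\mu(B)<\delta,\qquad TB\subset X':=X\setminus B,\qquad E(TB)=E(B)>0\ \text{ a.e.}$$
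In particular, $X'$ meets almost every $R$-class. Fix $0<\eta<1$ with $\mu\{E(B)<\eta\}<\delta$.

**Step 2: generators on $X'$.** By (F4), there are $U_1,V\in[R|_{X'}]$ generating a uniformly dense subgroup of $[R|_{X'}]$, with
$$d_u\big(U_1,(U_0)_{X'}\big)<\delta,\qquad\mu(\operatorname{supp}V)<\eta\delta .$$
Hence $d_u(U_1,U_0)<3\delta$. By Markov's inequality, the invariant set
$$I=\{E(\operatorname{supp}V)\le E(B)\}$$
has measure $>1-2\delta$.

**Step 3: moving the small generator into $TB$.** Put $P=I\cap\operatorname{supp}V$. Then $E(P\setminus TB)\le E(TB\setminus P)$. So (F2) gives $J\in[R|_{X'}]$ with
$$J^2=1,\qquad JP\subset TB,\qquad d_u(J,1)<2\delta.$$
Set $U_2=JU_1J$ and $V_2=JV_IJ$. Then $d_u(U_2,U_0)<7\delta$, and $V_2$ is supported in $TB$.

The pair $(U_2,JVJ)$ generates a uniformly dense subgroup of $[R|_{X'}]$. Choose a word $w$ with $d_u(w(U_2,JVJ),S_{X'})<\delta$. Since $V_2=JVJ$ on the invariant set $I$, and $d_u(S_{X'},S)<2\delta$, we obtain
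$$d_u\big(w(U_2,V_2),S\big)<5\delta .$$

**Step 4: combining the generators.** By (F1), approximate $V_2$ uniformly by a finite-order element $V_3\in\mathbb G_{TB}$. Then approximate $U_2$, which is aperiodic on $X'$, by $U_3\in\mathbb G_{X'}$ with $U_3^p=1$, where $p$ is a prime larger than the order of $V_3$. For close enough approximations,
$$d_u(U_3,U_0)<8\delta,\qquad d_u\big(w(U_3,V_3),S\big)<5\delta .$$

Put $U=U_3\cdot T^{-1}V_3T$. The two factors are supported in $X'$ and $B$ respectively, and they have coprime orders. So both are powers of $U$. Therefore $\langle T,U\rangle$ contains $U_3$, $V_3$ and $w(U_3,V_3)$. Finally, $d_u(U,U_3)\le\mu(B)<\delta$. ∎

**Proof of Theorem A(2).** Suppose $T$ is as in Proposition 5.3. For $S\in[R]$ and $\varepsilon>0$, the set of $U$ such that $\langle T,U\rangle$ meets the open $D$-ball of radius $\varepsilon$ about $S$ is open. It is dense by Lemma 5.2 and Proposition 5.3. Intersect these sets over a countable dense set of $S$ and over $\varepsilon=1/n$.

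Conversely, suppose $T$ is the identity on a non-null invariant set $A$ and $\langle T,U\rangle$ is dense. Then the quotient $\mathbb G_A$ has a dense cyclic subgroup, so it is abelian. But the maps $P_\pi$ of a splitting of depth two restrict to a copy of $\operatorname{Sym}(4)$ in $\mathbb G_A$. ∎

**Proof of Theorem A(3).** By Lemma 5.1 and the Kuratowski–Ulam theorem, there is an aperiodic $T_0$ such that $(T_0,U)$ defines an essentially free action of $\mathbb F_2$ for generic $U$. Every conjugate of $T_0$ has the same property.

Let $T$ be aperiodic, let $w$ be a non-trivial reduced word of length $\ell$, and let $\varepsilon>0$. By (F3), some conjugate $T'$ of $T_0$ satisfies $d_u(T,T')<\varepsilon/\ell$. Then $d_u(w(T,U),w(T',U))<\varepsilon$ for all $U$. So the open set $\{U:\operatorname{fix}(w(T,U))<\varepsilon\}$ is dense.

Intersecting over $w$ and $\varepsilon=1/n$, and using part 2, proves the assertion for $T$. The corresponding set of pairs is $G_\delta$, and it is dense because aperiodic elements are dense. ∎

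**Proof of Corollary B.** Both factors are quotients of $\mathbb G$, and $\mathbb G_d$ is not abelian. This gives the lower bound.

For the upper bound, we may assume that $[R_c]$ is non-trivial and that $r=\max(2,\operatorname{rk}[R_c])$ is finite. Let $a\in[R_c]^r$ generate a dense subgroup. By Theorem A and Lemma 5.1, choose $b\in\mathbb G_d^r$ generating a dense subgroup and defining an essentially free action. Let $L$ be the closed subgroup generated by the elements $(a_i,b_i)$.

Fix $\varepsilon>0$. Since $[R_c]$ has no isolated points, some non-trivial $w\in\mathbb F_r$ satisfies $d_u(w(a),1)<\varepsilon$. All conjugates of $w$ satisfy the same bound. On the other hand, $w(b)$ is aperiodic. By (F3) and Lemma 5.1, its conjugates under the dense subgroup $\langle b\rangle$ are dense in $\mathbb G_d$.

Letting $\varepsilon\to0$ gives $\{1\}\times\mathbb G_d\le L$. Hence $L=\mathbb G$. ∎

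## 6. Proof of Theorem C

The implications 1⇒2⇒3 are immediate. The full group of a hyperfinite relation is extremely amenable in the uniform topology ([GP], [LM16, Proposition 8.1]). Extreme amenability passes along continuous homomorphisms with dense image, so 4⇒1.

For 3⇒4 we use the Følner criterion of Schneider and Thom [ST, Theorem 4.5]:

> Let $H$ be an amenable topological group, $\Sigma\subset H$ a finite set, $\mathcal V$ an identity neighbourhood and $\theta>0$. There are $f_1,\dots,f_N\in H$ and permutations $\pi_g$ of $\{1,\dots,N\}$, for $g\in\Sigma$, such that $f_{\pi_g(j)}\in\mathcal Vgf_j$ for all but at most $\theta N$ indices $j$.

We allow repetitions in the list. We may then take $N$ to be a power of two: apply the criterion with $\theta/2$, repeat the list many times, and add a bounded number of arbitrary terms.

For a list $f_1,\dots,f_N\in\mathbb G$ and $S\in\mathbb G$, put
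$$h_S(x)=\min_{\pi\in\operatorname{Sym}(N)}\sum_{j=1}^Nd(Sf_jx,f_{\pi(j)}x).$$

**Lemma 6.1.** *Let $H\le\mathbb G$ be amenable, $S_1,\dots,S_r\in[H]$ and $\varepsilon>0$. There is a list in $H$, of length $N$ a power of two, such that $\int h_{S_i}\,d\mu\le5\varepsilon N$ for all $i$.*

*Proof.* For each $S=S_i$, choose disjoint sets $A_1,\dots,A_m$ of total measure $>1-\varepsilon$ and elements $g_1,\dots,g_m\in H$ with $S=g_l$ on $A_l$. We may use the same $m$ for all $i$.

Let $\mathcal V$ consist of those $u\in H$ with $\|u\|<\varepsilon/m$ and $\mu(SA_l\,\triangle\, u^{-1}SA_l)<\varepsilon/m$ for all these $S$ and $l$. By (M), this is an identity neighbourhood. Apply the criterion to all the $g_l$, with $\theta=\varepsilon/m$.

Fix $S=S_i$ and write $\pi_l=\pi_{g_l}$. Given $x$, consider the indices $j$ such that, for some $l$, both $f_jx\in A_l$ and $f_{\pi_l(j)}x\in SA_l$. On these indices the map $j\mapsto\pi_l(j)$ is well defined. It is injective because the sets $SA_l$ are disjoint. Extending it to a permutation gives
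$$h_S(x)\le\#\Big\{j:f_jx\notin\bigcup_lA_l\Big\}+\sum_{l,j}\Big(d(g_lf_jx,f_{\pi_l(j)}x)+\mathbf 1\big[g_lf_jx\in SA_l,\ f_{\pi_l(j)}x\notin SA_l\big]\Big).$$

The first term has integral at most $\varepsilon N$. A summand has integral at most $2\varepsilon/m$ if $f_{\pi_l(j)}\in\mathcal Vg_lf_j$. There are at most $\varepsilon N$ other pairs $(l,j)$, each contributing at most $2$. The total is at most $5\varepsilon N$. ∎

Condition 3 passes to both factors of $[R_c]\times\mathbb G_d$, and condition 4 passes back to the product. So we treat the factors separately.

### The countable factor

Let $\mathbb G=[R_c]$, and take $d$ to be the discrete metric. For a list as in Lemma 6.1, define
$$m_x=\frac1N\sum_j\delta_{f_jx},\qquad\lambda_y=\frac1N\sum_j\delta_{f_j^{-1}y}.$$
Since $m_x(y)=\lambda_y(x)$, mass transport gives
$$\int\|\lambda_{S^{-1}y}-\lambda_y\|_1\,d\mu(y)=\int\|S_*m_x-m_x\|_1\,d\mu(x)\le\frac2N\int h_S\,d\mu .$$

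Apply this to increasing finite subsets of a countable dense subgroup of $[H]$, with summable errors. That subgroup generates $R_c$. We obtain probability measures $\lambda^n_y$ on $[y]_{R_c}$ such that $\|\lambda^n_y-\lambda^n_z\|_1\to0$ for almost all $(y,z)\in R_c$. This is Reiter's condition for amenability of $R_c$. By the Connes–Feldman–Weiss theorem [CFW], $R_c$ is hyperfinite.

### The diffuse factor

Now let $\mathbb G$ be diffuse and satisfy condition 3. A splitting turns a Følner list into an exact tiling of $X$.

**Lemma 6.2.** *Every finite tuple in $\mathbb G$ can be approximated arbitrarily well by a tuple in $[F]$, for some relation $F$ with finite classes and $[F]\le\mathbb G$.*

*Proof.* By density, assume that $S_1,\dots,S_r\in[H]$. Take $f_1,\dots,f_N$ from Lemma 6.1.

By Proposition 3.4(b), there are a splitting $(K,Y)$ with $K=\{k_1,\dots,k_N\}$ and elements $f_j'\in Z(K,Y)$ such that $t_j=f_j'k_j$ satisfies
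$$D(t_j,f_j)<\varepsilon/N,\qquad D(S_it_j,S_if_j)<\varepsilon/N\qquad\text{for all }i,j.$$
Replacing $Y$ by one of its $N$ translates does not change $Z(K,Y)$. So we may assume that
$$\int_Y\sum_ih_{S_i}\,d\mu\le5r\varepsilon.$$

The sets $t_jY=k_jY$ partition $X$. Let $F$ be the relation with classes $\{t_1y,\dots,t_Ny\}$, $y\in Y$. For $S=S_i$, choose measurably a permutation $\pi_y$ attaining the minimum in $h_S(y)$. Define $\tilde S\in[F]$ by $\tilde S(t_jy)=t_{\pi_y(j)}y$. Then
$$D(S,\tilde S)=\sum_j\int_Yd(St_jy,t_{\pi_y(j)}y)\,d\mu\le\sum_jD(St_j,Sf_j)+\int_Yh_S\,d\mu+\sum_jD(f_j,t_j),$$
which is at most $(5r+2)\varepsilon$. ∎

We finish with the usual Murray–von Neumann passage from local approximations to an increasing chain. Let $(O_n)$ be a basis of non-empty open sets, and let $F_0$ be equality. Suppose $F_n$ has finite classes and $[F_n]\le\mathbb G$. Let $A$ be a transversal for $F_n$.

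By Lemma 4.1, $O_n$ contains a word in elements of $[F_n]$ and some $S_1,\dots,S_r\in\mathbb G_A$. Approximate the $S_i$ by $\tilde S_i\in[F]$ as in Lemma 6.2. We have
$$D\big(S_i,(\tilde S_i)_A\big)\le D(S_i,\tilde S_i)+\mu\big(A\setminus\tilde S_i^{-1}A\big),$$
and by (M) the right side tends to $0$ as $\tilde S_i\to S_i$. So for close enough approximations, replacing each $S_i$ by $(\tilde S_i)_A$ keeps the word in $O_n$.

Let $F_{n+1}$ be generated by $F_n$ and $F|_A$. Its classes are finite because $A$ is a transversal for $F_n$. Also $[F_{n+1}]$ is a subgroup of $\mathbb G$ meeting $O_n$. Thus $\bigcup_nF_n$ is hyperfinite, and its full group is a dense subgroup of $\mathbb G$. This proves Theorem C. ∎

## 7. Proof of Theorem D

An action is *suitable* [Be] if, for all non-null Borel sets $A,B$, one of the following holds:

- every identity neighbourhood contains some $g$ with $\mu(A\cap gB)>0$;
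- there are conull Borel subsets $A'\subset A$ and $B'\subset B$, and an identity neighbourhood $O$, with $OA'\cap B'=\varnothing$.

**Part 1.** For a suitable action, the image of $G$ generates a dense full subgroup of $[\mathcal R_G]$ [CL18, Theorem 2.6]. The map $G\to[\mathcal R_G]$ is continuous, since $\|g\|\le|g|$. So this image is amenable, and Theorem C applies. ∎

For parts 2 and 4, recall that a topological group is amenable if and only if its bounded right-uniformly continuous functions admit a left-invariant mean.

**Lemma 7.1.** *Let $L$ be a Polish group. Suppose that measurable maps $c(S,\cdot):X\to L$, for $S\in\mathbb G$, satisfy:*

- *$c(ST,x)=c(S,Tx)\,c(T,x)$ a.e.;*
- *$c(S,\cdot)\to e$ in measure as $S\to1$;*
- *for each $g\in L$ there is $S_g\in\mathbb G$ with $c(S_g,\cdot)=g$ a.e.*

*If $\mathbb G$ is amenable, then so is $L$.*

*Proof.* For a bounded right-uniformly continuous $\varphi$ on $L$, put $\hat\varphi(S)=\int\varphi(c(S,x))\,d\mu(x)$. Then
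$$\sup_S|\hat\varphi(US)-\hat\varphi(S)|\le\int\sup_{h\in L}|\varphi(c(U,y)h)-\varphi(h)|\,d\mu(y),$$
which tends to $0$ as $U\to1$. So $\hat\varphi$ is right-uniformly continuous.

The map $\varphi\mapsto\hat\varphi$ is linear, positive and unital, and it sends $\varphi(g\,\cdot)$ to $\hat\varphi(S_g\,\cdot)$. Composing it with a left-invariant mean for $\mathbb G$ gives one for $L$. ∎

**Part 2.** Define $c(S,x)\in G$ by $c(S,x)x=Sx$. Freeness gives $\int|c(S,x)|\,d\mu=\|S\|$, so Lemma 7.1 applies. ∎

**Part 3.** The action is essentially free, because the coordinates are almost surely distinct. By parts 1 and 2, it remains to prove suitability. For $G=S_\infty$ this is [CL18, Example 2.4].

Suppose the first alternative fails for $A,B$. Then some open subgroup $O\le G$ satisfies $\mu(A\cap gB)=0$ for all $g\in O$. Let $\tilde B$ be the saturation of $B$ under a countable dense subgroup of $O$. Then $\mu(A\cap\tilde B)=0$, and $1_{\tilde B}$ is an $O$-invariant vector of $L^2([0,1]^{\mathbb N})$.

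Let $I\subset\mathbb N$ be the union of the finite $O$-orbits. The group $O$ permutes the summands of the orthogonal decomposition
$$L^2([0,1]^{\mathbb N})=\bigoplus_{J\subset\mathbb N\text{ finite}}\ \bigotimes_{j\in J}L^2_0([0,1]),$$
where $L_0^2$ denotes the functions of mean zero. If $J\not\subset I$, the $O$-orbit of $J$ is infinite, so the $J$-component of an invariant vector vanishes. Thus $1_{\tilde B}$ agrees a.e. with a Borel function $\psi:[0,1]^I\to\{0,1\}$.

The closure $Q$ of the image of $O$ in $\operatorname{Sym}(I)$ is compact, and it fixes $\psi$ in $L^2$. Using Haar measure on $Q$, put
$$C=\Big\{x:\int_Q\psi(q\cdot x|_I)\,dq=1\Big\}.$$
This Borel set is exactly $O$-invariant, and it agrees with $\tilde B$ a.e. by Fubini's theorem. The sets $A'=A\setminus C$ and $B'=B\cap C$ give the second alternative. ∎

**Part 4.** The construction is a variation on Kolmogorov's example (see [CL16, Example 3.14]). It was suggested by Tsirelson's observation that an unordered infinite sample remembers only the measure class of its law [Ts].

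Let $\Gamma=\mathbb F_2$ act freely on a standard probability space $(Y,\nu)$, preserving $\nu$. Let $p$ be a fully supported probability measure on $\Gamma$ with $p(e)>1/2$. Choose independently:

- a point $y$ with law $\nu$;
- a sequence $a=(a_n)_{n\ge0}$ with law $p^{\mathbb N}$;
- independent uniform labels $u(b,l)\in[0,1]$, for $(b,l)\in\Gamma\times\mathbb N$.

Put $l_n=\#\{m<n:a_m=a_n\}$ and
$$x_n=\big(a_n^{-1}y,\ u(a_n,l_n)\big).$$
Let $\mu$ be the law of $x=(x_n)$ on $X=(Y\times[0,1])^{\mathbb N}$. Given $y$, the terms $x_n$ are independent and identically distributed. They are also almost surely distinct. So the coordinate action of $S_\infty$ preserves $\mu$ and is essentially free. Let $\mathbb G$ be its orbit full group.

Almost surely, $x$ determines $(y,a,u)$. The point $y$ is the only first coordinate with frequency $>1/2$. Freeness then recovers $a$. Finally, $(a_n,l_n)$ runs through $\Gamma\times\mathbb N$ exactly once, which recovers $u$.

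Therefore the formula
$$\gamma\cdot(y,a,u)=\big(\gamma y,\ a,\ u(\gamma^{-1}\cdot\,,\cdot)\big)$$
defines a measure-preserving action of $\Gamma$ on $(X,\mu)$. It preserves the set of terms $\{(b^{-1}y,u(b,l)):b\in\Gamma,\ l\in\mathbb N\}$. Hence it takes values in $\mathbb G$.

For $S\in\mathbb G$, the sequences $x$ and $Sx$ have the same terms. So $y(Sx)=c(S,x)\,y(x)$ for a unique $c(S,x)\in\Gamma$. This is a cocycle, and $c(\gamma,\cdot)=\gamma$.

Let $S\to1$. The stabilizer of $0$ in $S_\infty$ is open, so $(Sx)_0=x_0$ with probability tending to one. By weak convergence, also $a_0(Sx)=a_0(x)$ with probability tending to one. Together these equalities force $y(Sx)=y(x)$, so $c(S,\cdot)\to e$ in measure.

Since $\mathbb F_2$ is not amenable, Lemma 7.1 shows that $\mathbb G$ is not amenable. The group $S_\infty$ is amenable, because it has a dense locally finite subgroup. ∎

## References

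Theorem numbers refer to the arXiv versions where these are listed.

[Be] H. Becker, *Cocycles and continuity*, Trans. Amer. Math. Soc. 365 (2013).

[CL16] A. Carderi and F. Le Maître, *More Polish full groups*, Topology Appl. 202 (2016). arXiv:1411.5976.

[CL18] A. Carderi and F. Le Maître, *Orbit full groups for locally compact groups*, Trans. Amer. Math. Soc. 370 (2018). arXiv:1601.08142.

[CFW] A. Connes, J. Feldman and B. Weiss, *An amenable equivalence relation is generated by a single transformation*, Ergodic Theory Dynam. Systems 1 (1981).

[Ga] D. Gaboriau, *Coût des relations d'équivalence et des groupes*, Invent. Math. 139 (2000).

[GP] T. Giordano and V. Pestov, *Some extremely amenable groups related to operator algebras and ergodic theory*, J. Inst. Math. Jussieu 6 (2007).

[JS] V. F. R. Jones and K. Schmidt, *Asymptotically invariant sequences and approximate finiteness*, Amer. J. Math. 109 (1987).

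[LM14] F. Le Maître, *The number of topological generators for full groups of ergodic equivalence relations*, Invent. Math. 198 (2014).

[LM16] F. Le Maître, *On full groups of non-ergodic probability-measure-preserving equivalence relations*, Ergodic Theory Dynam. Systems 36 (2016). arXiv:1405.4745.

[LS] F. Le Maître and K. Slutsky, *$\mathrm L^1$ full groups of flows*. arXiv:2108.09009.

[Pr] V. S. Prasad, *Generating dense subgroups of measure preserving transformations*, Proc. Amer. Math. Soc. 83 (1981).

[ST] F. M. Schneider and A. Thom, *On Følner sets in topological groups*, Compos. Math. 154 (2018). arXiv:1608.08185.

[Tö] A. Törnquist, *Orbit equivalence and actions of $\mathbb F_n$*, J. Symbolic Logic 71 (2006).

[Ts] B. Tsirelson, *Brownian local minima, random dense countable sets and random equivalence classes*, Electron. J. Probab. 11 (2006).
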